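\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[body={16cm,22.8cm},centering]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\ar}{\mathsf{a}}
\newcommand{\Er}{E_{\mathrm{rel}}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\adj}{adj}
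\DeclareMathOperator{\imG}{im_G}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Relaxation of the neo-Hookean energy in 3D and the topology of cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barchiesi, Henao, Mora-Corral and Rodiac bounded the relaxed neo-Hookean energy from below by adding twice the singular variation of the inverse deformation. They left open whether this bound is the relaxed energy. We show that it is not, and we identify a missing term of topological origin. For deformations with finitely many singular points, with no symmetry and no further regularity, we prove a lower bound in terms of the least area of spheres enclosing the cavities. For volumetric terms with a logarithmic barrier we also construct recovery sequences. The two bounds give the relaxed energy of every dipole with a pole of least area. For such dipoles with a smooth cavity, the proposed formula holds if and only if the cavity has no handles. As consequences, the relaxed energy is not given by a surface integral over the jump set, and the minimum of the proposed functional can lie strictly below the infimum of the original problem.
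\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the problem}
The neo-Hookean energy of a deformation $u$ of a body $\Om\subset\R^3$ is
\[
E(u)=\int_\Om\left[|Du|^2+H(\det Du)\right]\dd x ,
\]
where $H:(0,\infty)\to[0,\infty)$ is convex, blows up at $0$ and is superlinear at infinity. It falls just outside the existence theories of \cite{Ball77,MuSp95,HeMo10}, because the cofactors of a bounded sequence in $H^1$ can concentrate. Conti and De Lellis \cite{CDL} showed that a limit of regular deformations can open a cavity at one point and fill it with matter from another. Such a singularity is called a \emph{dipole}; see also \cite{DHM}. By \cite{BHMR4}, dipoles cause a Lavrentiev gap. The functional which governs minimising sequences is therefore not $E$ but its relaxation $\Er$.

Barchiesi, Henao, Mora-Corral and Rodiac \cite{BHMR1,BHMR3} proposed the candidate
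\[
F(u)=E(u)+2\|D^su^{-1}\| .
\]
They proved that $F$ is lower semicontinuous and has a minimiser in an explicit class, and in \cite{BHMR3} they raised the question whether $F=\Er$. The evidence in favour was a recovery sequence for the Conti--De Lellis map \cite{BHMR2}, built by hand with the help of axial symmetry. To our knowledge no upper bound was available for general singular deformations.

The model for $F$ is the theory of maps into $\Sf^2$, in which a dipole costs twice its length times the area of the target \cite{BCL,BBC}. In elasticity the part of the target is played by the surface of the cavity, and this surface need not be a sphere. The bubbles produced by $H^1$ concentration, however, are always spheres. To enclose a cavity with a handle they must cross the material along additional discs. These discs are covered twice with opposite orientations, so they cost energy but leave no trace in $D^su^{-1}$. We turn this observation into a lower bound, and we prove an upper bound of the same form.

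\subsection{Setting and statement of the main results}
We use the setting of \cite{BHMR3}. Let $\wO\Subset\Om$ be a smooth domain, let $b:\Om\to\R^3$ be an orientation-preserving bi-Lipschitz map, and put $\Om_b=b(\Om)$. Except in Theorem \ref{th:counter}\,c), we take $\wO$ convex. All deformations belong to $H^1(\Om,\R^3)$, equal $b$ in $\Om\setminus\wO$, are one-to-one a.e.\ and have finite energy. The regular class $\A$ consists of those with $\det Du>0$ a.e.\ which satisfy the divergence identities
\begin{equation}\label{eq:div}
\Div\big((\adj Du)\,g(u)\big)=(\div g)(u)\det Du\qquad\text{for all }g\in C^1_c(\R^3,\R^3).
\end{equation}
The class $\B$ consists of those with $\det Du\ne0$ a.e., geometric image $\imG(u,\Om)=\Om_b$ a.e.\ and $u^{-1}\in BV(\Om_b,\R^3)$. On $\B$ one reads $|\det Du|$ in $E$. The relaxed energy is
\[
\Er(u)=\inf\Big\{\liminf_{j\to\infty}E(u_j):\ u_j\in\A,\ u_j\rightharpoonup u\text{ in }H^1\Big\},
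\]
and $\overline\A$ is the set where it is finite.

Let $\PP$ be the class of deformations with $\det Du>0$ a.e.\ and $\imG(u,\Om)=\Om_b$ a.e.\ which satisfy \eqref{eq:div} away from finitely many points $P_1,\dots,P_n\in\wO$, the \emph{poles}. Each pole carries a \emph{charge} $d_i\in L^1(\R^3,\mathbb Z)$, and $\sum_id_i=0$ (Lemma \ref{le:charges}). A point which opens a cavity $A$ has charge $\chi_A$. A \emph{dipole} is a map in $\PP\cap\B$ with two poles $P,N$. If their charges are $d$ and $-d$, then
\begin{equation}\label{eq:Fdip}
F(u)=E(u)+2|P-N|\,\|Dd\| .
\end{equation}

Two notions of area enter our results. The \emph{spherical perimeter} of a charge is
\[
\Sp(d)=\inf\Big\{\liminf_{k\to\infty}\Area(f_k):\ f_k\in H^1\cap L^\infty(\Sf^2,\R^3),\ \deg f_k\to d\text{ in }L^1(\R^3)\Big\},
\]
where $\deg f$ is the winding number of $f$ and area is counted with multiplicity. The \emph{area of a pole} is
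\[
\ar(P)=\liminf_{\rho\to0}\frac1\rho\int_0^\rho\Area\big(u|_{\partial B(P,r)}\big)\dd r .
\]
One always has $\|Dd_i\|\le\Sp(d_i)\le\ar(P_i)$. We call the pole $P_i$ \emph{taut} if $\ar(P_i)=\Sp(d_i)$. This means that the images of small spheres about it waste no area.

The lower bounds hold for every $H$. For the upper bounds we assume that
\begin{equation}\label{eq:H}
H(st)\le C\big(1+H(t)+|\log s|\big)\qquad\text{for all }t>0,\ 0<s\le2 .
\end{equation}
This covers the usual choices $t^2-1-2\log t$ and $t^q-\log t$ with $q>1$.

\begin{theorem}\label{th:main}
Let $u\in\PP$ have poles $P_1,\dots,P_n$ and charges $d_1,\dots,d_n$.
\begin{enumerate}[label=\alph*)]
\item For every unit vector $e$,
\[
\Er(u)\ge E(u)+2\int_\R\Sp\Big(\sum_{P_i\cdot e<t}d_i\Big)\dd t .
\]
\item Assume \eqref{eq:H}. Let $O_1,\dots,O_n\in\wO$ satisfy $\sum_{\{i:\,O_i=O\}}d_i=0$ for every point $O$. Then, with the convention $\infty\cdot0=0$,
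\[
\Er(u)\le E(u)+2\sum_{i=1}^n\ar(P_i)\,|P_i-O_i| .
\]
In particular, $u\in\overline\A$ whenever at most one of its poles has infinite area.
\end{enumerate}
\end{theorem}

For dipoles this gives an exact formula, and a topological criterion for the validity of $F$.

\begin{theorem}\label{th:dipole}
Let $u$ be a dipole with poles $P,N$ and charges $d,-d$.
\begin{enumerate}[label=\alph*)]
\item If \eqref{eq:H} holds and one of the poles is taut, then
\[
\Er(u)=E(u)+2|P-N|\,\Sp(d).
\]
\item Let $d=\chi_A$ with $A$ a smooth bounded open set. If some component of $\partial A$ has positive genus, then $\Er(u)>F(u)$. If all components are spheres, then $\Er(u)=F(u)$ under the assumptions of a).
\end{enumerate}
\end{theorem}

Dipoles with handles do occur in $\overline\A$, so the question in \cite{BHMR3} has a negative answer.

\begin{theorem}\label{th:counter}
Assume \eqref{eq:H}.
\begin{enumerate}[label=\alph*)]
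\item For every $b$ there is a dipole $u$ with $F(u)<\Er(u)<\infty$.
\item Let $b$ be the identity. There are dipoles whose cavity is a solid torus of revolution, with radii $h\le R/2$, and for which
\[
\Er(u)=F(u)+4\pi h^2|P-N| .
\]
Moreover, there is no Borel function $\psi\ge0$ such that all dipoles satisfy
\[
\Er(u)=E(u)+\int_{J_{u^{-1}}}\psi\big((u^{-1})^+,(u^{-1})^-,\nu\big)\dd\mathcal H^2 .
\]
\item There are a smooth domain $\wO$ and a smooth diffeomorphism $b$ with $\min_\B F<\inf_\A E$.
\end{enumerate}
\end{theorem}

These results do not determine $\Er$ on all of $\overline\A$. We treat finitely many poles, the upper bound requires \eqref{eq:H}, and for a dipole with no taut pole we obtain only the two bounds of Theorem \ref{th:main}.

The difficulty in Theorem \ref{th:main}\,b) is that $u$ has no regularity beyond finite energy. Mollifying or interpolating it would destroy injectivity. We therefore change $u$ only by composition on the right, and we move the poles until they cancel.

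Several ingredients come from earlier work. Removing singularities along segments goes back to \cite{BCL,Bet}. Spherical cycles and connections with coefficients in a group appear for manifold-valued maps in \cite{GMS,PR}, and a non-local relaxed functional was found for the area of graphs in \cite{ADM}. Lemma \ref{le:detach} uses the geometry of the Conti--De Lellis map. Choosing a singular composition by averaging over parameters is familiar from \cite{HKL}, and linking numbers were applied to Sobolev homeomorphisms in \cite{HM}. Part c) of Theorem \ref{th:counter} adapts the shrinking-domain argument of \cite{BHMR4}.

Section \ref{sec:prel} introduces the charges. Section \ref{sec:lower} contains the lower bound and the study of $\Sp$, and Section \ref{sec:upper} the recovery sequences. In Section \ref{sec:examples} we construct toroidal dipoles and complete the proofs.

\section{Notation and preliminaries}\label{sec:prel}

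We write $x=(x',x_3)$ and $B_r=B(0,r)$. We use the following facts from \cite[Theorem 1.1, Lemma 2.10 and Proposition 3.1]{BHMR3}. One has $\A\subset\B$ and $F\le\Er$, and $F$ attains its minimum in $\B$. If $u_j\in\A$ have bounded energy and $u_j\rightharpoonup u$ in $H^1$, then $\det Du_j\rightharpoonup|\det Du|$ in $L^1$. We also use that maps in $\A$ and $\PP$ take their values in $\Om_b$ a.e., and that the change of variables formula holds for them with multiplicity one.

For a map $f$ on an oriented surface put $n(f)=\partial_1f\times\partial_2f$ in an orthonormal frame. Thus $\Area(f)=\int|n(f)|\le\frac12\int|Df|^2$. If $f\in H^1\cap L^\infty(\Sf^2,\R^3)$, then $\deg f$ is the unique function in $L^1(\R^3,\mathbb Z)$ such that
\begin{equation}\label{eq:deg}
\int_{\R^3}\deg f\,\div g\dd y=\int_{\Sf^2}g(f)\cdot n(f)\qquad\text{for all }g\in C^1_c(\R^3,\R^3).
\end{equation}
For smooth $f$ this is the usual winding number. The general case follows by approximation; see \cite{CDL}. In particular, smooth maps suffice in the definition of $\Sp$. By \eqref{eq:deg},
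\begin{equation}\label{eq:degBV}
|D\deg f|(V)\le\int_{f^{-1}(V)}|n(f)|\qquad\text{for every open set }V ,
\end{equation}
so $\|Dd\|\le\Sp(d)$. Clearly $\Sp(-d)=\Sp(d)$. Finitely many maps of $\Sf^2$ can be joined into one: smooth them, make each constant on a small disc, and connect the constant values by arcs. Areas and degrees then add, up to arbitrarily small errors.

\begin{lemma}\label{le:charges}
Let $u\in\PP$. There are $d_i\in L^1(\R^3,\mathbb Z)$ with $\sum_id_i=0$ such that
\begin{equation}\label{eq:charges}
\Div\big((\adj Du)\,g(u)\big)=(\div g)(u)\det Du+\sum_i\Big(\int_{\R^3}d_i\div g\dd y\Big)\delta_{P_i}
\end{equation}
for all $g\in C^1_c(\R^3,\R^3)$. The charge $d_i$ depends only on the germ of $u$ at $P_i$, and $\Sp(d_i)\le\ar(P_i)$. Moreover, $u^{-1}+\sum_id_iP_i$ has distributional gradient $\nabla u^{-1}$ in $\Om_b$.
\end{lemma}

\begin{proof}
Put $X=(\adj Du)\,g(u)\in L^1$. The distribution $\Div X-(\div g)(u)\det Du$ is supported at the poles. It annihilates every test function $\varphi$ which vanishes at the poles, as one sees by cutting $\varphi$ off at scale $r\to0$, which keeps its gradient bounded. So it is a combination of Dirac masses.

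Testing with radial functions and using \eqref{eq:deg}, we obtain \eqref{eq:charges} with
\[
d_i=\deg\big(u|_{\partial B(P_i,r)}\big)-\chi_{\imG(u,B(P_i,r))}\qquad\text{for a.e.\ small }r .
\]
The last term tends to $0$ in $L^1$ as $r\to0$, whence $\Sp(d_i)\le\ar(P_i)$.

The field $X-(\adj Db)\,g(b)$ has compact support, and $u$ and $b$ have the same image. Integrating the divergence of this field gives $\int\sum_id_i\div g=0$, so $\sum_id_i=0$. Finally, let $g\in C^1_c(\Om_b,\R^3)$. Testing \eqref{eq:charges} with the coordinate functions and changing variables gives the last assertion.
\end{proof}

Thus a pole of zero charge is removable. Each $d_i$ vanishes outside the closure of $b(\wO)$, because it is locally constant there and that set is connected and unbounded. Hence \eqref{eq:Fdip} follows from the last assertion of the lemma.

We shall also need Morrey's lemma on $\e$-conformal maps \cite{Mor} in the following form.

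\begin{lemma}\label{le:Morrey}
For $f\in H^1(\Sf^2,\R^3)$ and $\e>0$ there is a smooth diffeomorphism $\sigma$ of $\Sf^2$, smoothly isotopic to the identity, such that $\int|D(f\circ\sigma)|^2\le2\Area(f)+\e$.
\end{lemma}

\begin{proof}
Let $g_0$ be the round metric. Consider the measurable metric equal to $Df^TDf+\eta g_0$ on $\{|Df|\le K\}$ and to $g_0$ elsewhere. For $\eta$ small and $K$ large, the Dirichlet integral of $f$ in this metric is less than $2\Area(f)+\e$. By dominated convergence the same is true for a mollification of the metric. Uniformisation provides an orientation-preserving $\sigma$, which is isotopic to the identity by \cite{Sma}.
\end{proof}

\section{The lower bound and the spherical perimeter}\label{sec:lower}

We begin with a two-dimensional statement, whose proof follows the concentration-compactness method of \cite{Lio}.

\begin{lemma}\label{le:slice}
Let $U\subset\R^2$ be bounded and open. Let $w_j\rightharpoonup w$ in $H^1(U,\R^3)$ be uniformly bounded, with $w_j=w$ outside a fixed compact set. Suppose that $d\in L^1(\R^3)$ satisfies
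\[
\int_U\big[g(w_j)\cdot n(w_j)-g(w)\cdot n(w)\big]\to\int_{\R^3}d\,\div g\qquad\text{for all }g\in C^1_c(\R^3,\R^3).
\]
Then $\liminf_j\int_U|D(w_j-w)|^2\ge2\Sp(d)$.
\end{lemma}

\begin{proof}
Put $z_j=w_j-w$ and $a_j=g(w_j)-g(w)$. Pass to a subsequence which realises the lower limit, along which $z_j\to0$ a.e.\ and $|Dz_j|^2$ converges to a measure $\nu$. We may also assume that, for each $g$, the integrand in the statement converges to a measure $m_g$. That integrand equals $a_j\cdot n(z_j)$ plus
\[
g(w)\cdot n(z_j)+g(w_j)\cdot(\partial_1z_j\times\partial_2w+\partial_1w\times\partial_2z_j)+a_j\cdot n(w).
\]
These three terms tend to $0$ as distributions. For the first, integrate by parts and note that $|z_j||Dw|\to0$ in $L^2$. For the others, use dominated convergence and $Dz_j\rightharpoonup0$. Hence $|m_g|\le\|g\|_\infty\nu$.

Wente's inequality \cite{Wen} states that $|\int a\cdot n(z)|\le C\|Da\|_2\|Dz\|_2^2$ for $a,z\in H^1_0\cap L^\infty$. We apply it to $\varphi a_j$ and $\varphi z_j$, with $\varphi\in C^\infty_c(U)$. Since $Da_j-Dg(w_j)Dz_j\to0$ in $L^2$, we get
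\[
\Big|\int\varphi^3\dd m_g\Big|\le C_g\Big(\int\varphi^2\dd\nu\Big)^{3/2}.
\]
It follows that $m_g$ is concentrated on the atoms $x_1,x_2,\dots$ of $\nu$. Therefore $\sum_km_g(\{x_k\})=\int d\,\div g$.

Fix $k$ and $\e>0$. The measures $|Dw_j|^2$ converge to $\nu+|Dw|^2$. Choose $r$ so small that this limit gives mass less than $\e$ to $\overline B(x_k,2r)\setminus\{x_k\}$. For large $j$ there is $r_j\in(r,2r)$ with $r_j\int_{\partial B(x_k,r_j)}|Dw_j|^2\le C\e$. The cone over this trace, with vertex at its mean value, has Dirichlet integral at most $C\e$. Glue the cone to $w_j|_{B(x_k,r_j)}$. For large $j$ this gives a map $f$ of the sphere with
\[
\Area(f)\le\tfrac12\nu(\{x_k\})+C\e,\qquad\Big|\int\deg f\,\div g-m_g(\{x_k\})\Big|\le C\e\|g\|_\infty .
\]
Now join the spheres belonging to finitely many atoms and take a diagonal sequence. We obtain uniformly bounded maps $f_l$ with $\limsup_l\Area(f_l)\le\frac12\nu(U)$ and $D\deg f_l\to Dd$ as distributions. By \eqref{eq:degBV} and compactness in $BV$, $\deg f_l\to d$ in $L^1$.
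\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,a)]
Take $e=e_3$, and let $u_j\in\A$ converge weakly to $u$ with bounded energy. Then $\det Du_j\rightharpoonup\det Du$ in $L^1$. By the convexity of $H$,
\[
\liminf_jE(u_j)\ge E(u)+\liminf_j\int_\Om|D(u_j-u)|^2
\]
along any subsequence. We may assume that $u_j\to u$ a.e., and that the restrictions $w_j$ of $u_j$ to the section $\Om\cap\{x_3=t\}$ converge in $L^2$ to the restriction $w$ of $u$, for a.e.\ $t$.

Subtract \eqref{eq:charges} from the identity \eqref{eq:div} for $u_j$, and integrate over $\{x_3<t\}$. The volume terms cancel in the limit, because $(\div g)(u_j)$ converges boundedly a.e.\ and the determinants converge weakly. So, for a.e.\ $t$ and all $g$,
\[
\int\big[g(w_j)\cdot n(w_j)-g(w)\cdot n(w)\big]\to-\int_{\R^3}\sum_{P_i\cdot e<t}d_i\,\div g .
\]
For each such $t$, apply Lemma \ref{le:slice} to a subsequence realising $\liminf_j\int|D(w_j-w)|^2$, whenever this is finite. Fatou's lemma concludes the proof.
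\end{proof}

To compare $\Sp$ with the perimeter, we use that a sphere cannot separate two linked curves.

\begin{lemma}\label{le:link}
Let $f:\Sf^2\to\R^3$ be smooth. Let $\gamma,\gamma'$ be disjoint smooth closed curves which avoid $f(\Sf^2)$ and have linking number $L\neq0$. Then $\deg f$ takes the same value on $\gamma$ and on $\gamma'$.
\end{lemma}

\begin{proof}
Mollify the Biot--Savart fields of the two curves. This gives smooth fields $\omega,\omega'$ whose curls are supported in thin tubes about $\gamma,\gamma'$ which avoid $f(\Sf^2)$, with $\int\omega'\cdot\curl\omega=\int\omega\cdot\curl\omega'=L$. As $1$-forms, $f^*\omega$ and $f^*\omega'$ are closed on $\Sf^2$, hence exact. By \eqref{eq:deg},
\[
0=\int_{\Sf^2}f^*\omega\wedge f^*\omega'=\int_{\R^3}\deg f\,\div(\omega\times\omega')=L\big(\deg f|_\gamma-\deg f|_{\gamma'}\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:handle}
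Let $A$ be a bounded open set of finite perimeter. Let $T\subset A$ and $T'\subset\R^3\setminus\overline A$ be open solid tori, smoothly fibred in closed curves by locally $1$-Lipschitz maps $\pi:T\to D$ and $\pi':T'\to D'$ onto planar discs. If the fibres of $\pi$ and of $\pi'$ have nonzero linking number, then
\[
\Sp(\chi_A)\ge\Per(A)+2\min\{|D|,|D'|\}.
\]
\end{proposition}

\begin{proof}
Let $f_k$ be smooth with $\deg f_k\to\chi_A$ in $L^1$. By Lemma \ref{le:link}, for each $k$ one of two cases occurs:
\begin{itemize}
\item every fibre of $\pi$ which avoids $f_k(\Sf^2)$ has $\deg f_k\ne1$;
\item every fibre of $\pi'$ which avoids $f_k(\Sf^2)$ has $\deg f_k\ne0$.
\end{itemize}
Suppose that the first case holds along a subsequence; the second is treated in the same way.

Let $D_0\subset D$ be compact. By the $L^1$ convergence, the points of $D_0$ whose fibre avoids $f_k(\Sf^2)$ have measure tending to $0$. By Sard's theorem, $f_k$ is transversal to a.e.\ fibre. The intersection number of a closed curve with a closed surface in $\R^3$ is zero, so a.e.\ fibre which is met is met at least twice. The area formula for $\pi\circ f_k$ shows that the area of $f_k$ in $\pi^{-1}(D_0)$ is at least $2|D_0|-o(1)$.

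By \eqref{eq:degBV} and lower semicontinuity, the area of $f_k$ in the complement of $\pi^{-1}(D_0)$ is at least $\Per(A)-o(1)$. It remains to let $D_0$ increase to $D$.
\end{proof}

\section{Transport of poles and the upper bound}\label{sec:upper}

In this section we assume \eqref{eq:H}. By iteration, that inequality holds for $s$ in any bounded interval. Put $W=1+|Du|^2+H(\det Du)$, extended by zero outside $\Om$. If $0<\det D\phi\le M$, the energy density of $u\circ\phi$ is at most
\begin{equation}\label{eq:comp}
C_M\big[(1+|D\phi|^2)\,W\circ\phi+|\log\det D\phi|\big].
\end{equation}
The identities \eqref{eq:div} are invariant under orientation-preserving bi-Lipschitz changes of the variable $x$.

\begin{definition}\label{def:transport}
Let $N$ be a pole of $u\in\PP$, let $O\in\wO$ and $\e>0$. An $\e$-transport of $N$ to $O$ is a map $u'\in\PP$ such that:
\begin{enumerate}[label=\roman*)]
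\item $u'=u$ outside the $\e$-neighbourhood of the segment $[N,O]$, and near each of the other poles;
\item for some $N'\in B(O,\e)$, distinct from the other poles, $u'(N'+x)=u(N+x)$ for small $|x|$;
\item the poles of $u'$ are $N'$ and the other poles of $u$.
\end{enumerate}
The pole has \emph{rate} $K$ if, for all $O$ and $\e$, there is an $\e$-transport with $E(u')\le E(u)+K|N-O|+\e$, and if the same is true for every map in $\PP$ having this germ at one of its poles.
\end{definition}

Our aim is to show that every pole has rate $2\ar(N)$. We first observe that a pole with a finite rate can be brought exactly to its destination, even if another pole is already there.

\begin{lemma}\label{le:merge}
Let the pole $N$ of $u\in\PP$ have rate $K$, let $O\in\wO\setminus\{N\}$ and $\e>0$. Then there is $u'\in\PP$ with
\[
E(u')\le E(u)+K|N-O|+\e ,
\]
whose poles are $O$ and the poles of $u$ other than $N$. It equals $u$ outside the $\e$-neighbourhood of $[N,O]$, and near each pole other than $N$ and $O$. Its charge at $O$ is the sum of the charges of $u$ at $N$ and at $O$.
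\end{lemma}

\begin{proof}
Perform successive $\e_k$-transports to $O$, with $\e_k$ decreasing and $\sum_k\e_k$ small. The resulting maps $u_k$ satisfy the energy bound, and $u_l=u_k$ outside $B(O,2\e_k)$ for $l\ge k$. So they converge a.e., and weakly in $H^1$, to a map $u'$ which coincides with $u_k$ outside that ball.

The map $u'$ is one-to-one a.e., has positive Jacobian, and satisfies \eqref{eq:div} away from the stated points. It satisfies the energy bound by Fatou's lemma. The functions $\det Du_k$ are equiintegrable, so $\int\det Du'=|\Om_b|$ and $\imG(u',\Om)=\Om_b$ a.e. The last assertion holds because the other charges are unchanged and the total charge is zero.
\end{proof}

Next we transport poles of a special kind. Write $\partial_r$ for the radial derivative about $N$. We say that $N$ is \emph{regular}, with \emph{profile} $f\in H^1(\Sf^2,\R^3)$, if
\begin{equation}\label{eq:regular}
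\int_\Om\frac{|\partial_ru|^2+H(\det Du)}{|x-N|^2}\dd x<\infty,\qquad
\liminf_{\rho\to0}\frac1\rho\int_0^\rho\|u(N+r\,\cdot)-f\|^2_{H^1(\Sf^2)}\dd r=0 .
\end{equation}
Both conditions depend only on the germ of $u$.

\begin{lemma}\label{le:move}
A regular pole with profile $f$ has rate $\int_{\Sf^2}|Df|^2$.
\end{lemma}

\begin{proof}
Take $N=0$. After moving $O$ slightly and rotating the axes, we may assume that $O=\ell e_3$ with $\ell>0$. We may also assume that, for a small $\eta>0$, the segment $[0,(\ell+3\eta)e_3]$ lies in $\wO$ and contains no other pole. Fix a compact neighbourhood $\mathcal U$ of the identity in $SO(3)$, so small that the rotated segments keep these properties and stay close to $[N,O]$. Let $\EE$ be the mean over $Q\in\mathcal U$. For $\mathsf h\ge0$, extended by zero outside $\Om$,
\begin{equation}\label{eq:meanQ}
\EE\,\mathsf h(Qx)\le C\langle\mathsf h\rangle(|x|),\qquad\text{where }\langle\mathsf h\rangle(r)=\int_{\Sf^2}\mathsf h(r\omega)\dd\omega .
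\end{equation}
Let $0<\delta\ll\tau\ll1$, and let $\rho\to0$ along a sequence realising the lower limit in \eqref{eq:regular}. The constants $C,c$ do not depend on $\tau,\delta,\rho$. The constants $C',c'$ and the terms $o(1)$ may depend on $\tau$ and $\delta$.

\smallskip
\emph{Step 1: The change of variables.}
Let $r=|x|$ and let $\theta$ be the angle between $x$ and $e_3$. We define two maps which change only $\theta$.

The map $\Phi_1$ divides $\tan(\theta/2)$ by $\lambda(r/\rho)$. Here $\lambda\ge1$ is smooth and equals $1$ outside $[\delta/2,2]$. On $[\delta,1]$ it is a constant, so large that the angle $\pi-\delta$ is sent below $\tau$. This map is conformal on each sphere, and its bi-Lipschitz constant does not depend on $\rho$.

The map $\Phi_2$ is given by
\[
\theta\mapsto\rho\theta+(1-\rho)\min\{\theta,\,2(\theta-\vartheta(r))^+\},\qquad\vartheta(r)=\tau\min\{1,\rho/r\}\,\psi(r).
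\]
Here $\psi$ is piecewise affine, equals $1$ on $[\delta\rho,\ell+2\eta]$ and vanishes outside $[\delta\rho/2,\ell+3\eta]$. So $\Phi_2$ contracts the cap $\{\theta\le\vartheta(r)\}$ by the factor $\rho$ and is the identity for $\theta\ge2\vartheta(r)$. It is bi-Lipschitz and $|D\Phi_2|\le C$. The composition $\Phi=\Phi_2\circ\Phi_1$ satisfies $|D\Phi|\le C'$ and $\det D\Phi\ge c'\rho^2$.

Finally, let $T(x)=(x',x_3+\zeta(x')\chi(x_3))$. The function $\zeta$ equals $1$ for $|x'|\le\delta\rho$, vanishes for $|x'|\ge\tau\rho/4$, and is affine in $\log|x'|$ in between. The function $\chi$ equals $\ell$ on $[-\rho/4,\rho/4]$, vanishes outside $[-\rho/2,\ell+\eta]$, and is affine on the two remaining intervals. The Jacobian $j=1+\zeta\chi'$ satisfies $c\le j\le1+4\ell/\rho$. Moreover, $j\le1$ outside
\[
\Sigma=\{|x'|<\tau\rho/4,\ -\rho/2<x_3<-\rho/4\}.
\]

The three maps are the identity outside $V=B_{2\rho}\cup\{|x'|\le\rho,\ 0\le x_3\le\ell+3\eta\}$. Put
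\[
w=u\circ Q\circ\Phi,\qquad u'=w\circ T^{-1}\circ Q^{-1}.
\]
Near $\ell Qe_3$ we have $u'(x)=u(x-\ell Qe_3)$. So $u'$ is an $\e$-transport once its energy is finite, and we only have to estimate its energy in $QV$.

\smallskip
\emph{Step 2: The Dirichlet integral.}
Let $D'$ denote the derivative in $x'$. A change of variables and Young's inequality give
\begin{equation}\label{eq:three}
\int_{QV}|Du'|^2\le(1+\tau)\int_Vj\,|D'w|^2+C\int_V|\partial_3w|^2+\frac C\tau\int_Z|\nabla\zeta|^2|\partial_3w|^2 ,
\end{equation}
where $Z=\{\delta\rho<|x'|<\tau\rho/4,\ -\rho/2<x_3<\ell+\eta\}$. Since $|\Phi(x)|=|x|$, estimate \eqref{eq:meanQ} and dominated convergence yield
\begin{equation}\label{eq:small}
\EE\int_VW(Q\Phi(x))\dd x\le C\int_0^\infty\min\{r,\rho\}^2\langle W\rangle(r)\dd r=o(1).
\end{equation}
This disposes of the second term in \eqref{eq:three}, and of the first term outside $\Sigma$.

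The set $\Sigma$ lies in the shell $\rho/4<r<(2+\tau)\rho/4$, where the action of $\Phi$ on directions does not depend on $r$. On each sphere of this shell, $\Phi_1$ preserves the tangential Dirichlet integral. In the mean, $\Phi_2$ multiplies it by at most $1+C\tau^2$; this follows from \eqref{eq:meanQ}, because $\Phi_2$ is Lipschitz and acts only on a cap of radius $2\tau$. The radial derivative contributes $O(\rho^2)$, by the first condition in \eqref{eq:regular}. The second condition then gives
\[
\EE\int_\Sigma j\,|D'w|^2\le\Big(1+\frac{4\ell}\rho\Big)\Big[(1+C\tau)\frac\rho4\int_{\Sf^2}|Df|^2+o(\rho)\Big]=(1+C\tau)\,\ell\int_{\Sf^2}|Df|^2+o(1).
\]

For the last term, note that $\Phi_1(Z)\subset\{\theta\le\vartheta(r)\}$. Indeed, at a point of $Z$ with $r\le\rho$ we have $r>\delta\rho$ and $\theta<\pi-\delta$. At a point with $r>\rho$ we already have $\theta\le\tau\rho/r$, and $\Phi_1$ does not increase $\theta$. Hence, in $Z$,
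\[
|\partial_3w|\le|\partial_ru|(Q\Phi)\,|\partial_3r|+C'\rho\,|Du|(Q\Phi).
\]
We have $|\nabla\zeta|\le C'/\rho$, so the second summand contributes $o(1)$ by \eqref{eq:small}. For the first summand we integrate along vertical lines, on each of which $r$ takes every value at most twice. In the mean, it contributes at most
\[
\frac C\tau\int_{\R^2}|\nabla\zeta|^2\dd x'\int_0^\infty\langle|\partial_ru|^2\rangle(r)\dd r\le\frac C{\tau\log(\tau/4\delta)} .
\]

\smallskip
\emph{Step 3: The volumetric term.}
The quotient $\det D\Phi/j$ lies in $[c'\rho^3,C']$, and $\int_Vj=|V|\le C\rho^2$. By \eqref{eq:H}, \eqref{eq:meanQ} and \eqref{eq:small},
\[
\EE\int_{QV}H(\det Du')\le C'\rho^2|\log\rho|+o(1)+\frac{C'}\rho\int_{B_\rho}H(\det Du).
\]
The right-hand side tends to zero, by \eqref{eq:regular}. We conclude by choosing $\tau$, $\delta$, $\rho$ and $Q$, in this order.
\end{proof}

A general pole need not be regular. The next lemma cuts out a small ball about it and carries the ball to the destination at almost no cost. In exchange it creates a new pair of poles, one of which is regular.

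\begin{lemma}\label{le:detach}
Let $N$ be a pole of $u\in\PP$ with $\ar(N)<\infty$, let $O\in\wO$ and $\e>0$. There is $u'\in\PP$ with $E(u')\le E(u)+\e$ which satisfies i) and ii) of Definition \ref{def:transport}. Besides $N'$ and the other poles of $u$, it has two poles: the point $N$, and a regular pole $M\in B(O,\e)$ whose profile has area at most $\ar(N)+\e$.
\end{lemma}

\begin{proof}
As before, let $N=0$ and $O=\ell e_3$, with no other pole on $[N,O]$. Now $\EE$ denotes the mean over the similarities $G=\lambda Q$ with $\lambda\in(1,1+\eta)$ and $Q\in\mathcal U$, where $\eta$ and $\mathcal U$ are small and fixed. For $\mathsf h\ge0$,
\begin{equation}\label{eq:meanG}
\EE\,\mathsf h(Gx)\le\frac C{|x|^3}\int_{B_{2|x|}}\mathsf h .
\end{equation}
The function $\mu(r)=\int_{B_{2r}}W$ is bounded and nondecreasing, and $\mu(0+)=0$. We shall take
\[
u'=u\circ G\circ\phi\circ G^{-1},
\]
for a map $\phi$ depending on a small parameter $\rho$. Constants do not depend on $\rho$.

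\smallskip
\emph{Step 1: The map $\phi$.}
Put $\delta=\rho^2$, $y_0=\rho e_3$, $y_1=(\rho+\ell)e_3$, $I=[y_0,y_1]$ and $K=\overline B(y_1,\rho)$. The map $\phi$ will send $K$ onto $B_\rho$ and the exterior of $K$ onto the exterior of $B_\rho$, up to null sets.

On the punctured unit ball define
\[
\Gamma(r\omega)=e_3-(1-r^3)(\omega+e_3),\qquad\text{so that}\qquad\det D\Gamma=3(1-r^3)^2(1+\omega_3).
\]
This map sends the unit sphere and one radius to $e_3$. It maps the rest diffeomorphically onto $B_1$, and $|D\Gamma|\le C/r$. By the disc theorem \cite{Pal}, we may compose it with a fixed diffeomorphism supported near $x_*=\Gamma^{-1}(0)$, so that it becomes a translation on a small ball $B_*$ centred at $x_*$. On $K$ we set $\phi(y_1+\rho x)=\rho\Gamma(x)$.

Outside $K$ we set $\phi=\Theta\circ\kappa$, with $\Theta=\Theta_1\circ\Theta_2$. The map $\kappa$ is the radial cavitation with
\begin{equation}\label{eq:cav}
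|\kappa(x)|^3=\rho^3+\tfrac78|x|^3\quad\text{in }B_{2\rho},\qquad\kappa(x)=x\quad\text{elsewhere}.
\end{equation}
The map $\Theta_1$ collapses $I$ to $y_0$. With $z=y_3-\rho$, it is the identity for $z\le0$, while for $z\ge0$
\[
\Theta_1(y)=\big(y',\,\rho+z\,\xi(y)\big),\qquad\xi(y)=\min\{1,\rho^{-4}\dist(y,I)\}^\delta .
\]
The map $\Theta_2$ collapses $K$ to $y_1$. It is radial about $y_1$, and replaces $\varrho=|y-y_1|$ by $s(\varrho)$. To define $s$, let
\[
R(t)=\rho(1-kt)^{-2},\qquad\xi_0(t)=\frac{R(t)-\rho}{\ell},\qquad0\le t\le1,
\]
with $k\in(\frac12,1)$ chosen so that $\xi_0(1)=1$. In the \emph{inner layer}, where $\varrho=\rho(1+t)$, put $s=\rho^4\xi_0(t)^{1/\delta}$. In the \emph{outer layer} $2\rho\le\varrho\le3\rho$, let $s$ increase affinely from $\rho^4$ to $3\rho$. For $\varrho\ge3\rho$ put $s=\varrho$. Since $R'\le2\rho^{-1/2}R^{3/2}$, we have $s'\le C\rho^{1/2}$ in the inner layer. So $|D\Theta_2|\le C$ everywhere.

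The map $\phi$ is an a.e.\ bijection. It is continuous off $\{0,y_1\}$, and locally bi-Lipschitz off $\{0,y_1\}\cup\phi^{-1}(y_0)$. It is the identity outside the set
\[
V=B_{2\rho}\cup B(y_1,3\rho)\cup\{\dist(\cdot,I)<\rho^4\}.
\]

\smallskip
\emph{Step 2: The energy.}
We claim that, as $\rho\to0$, the Jacobian of $\phi$ stays bounded and
\begin{equation}\label{eq:model}
\int_V|\log\det D\phi|\to0,\qquad\int_{V\setminus(y_1+\rho B_*)}(1+|D\phi|^2)\frac{\mu(|\phi|)}{|\phi|^3}\to0 .
\end{equation}
On $K$ this follows by scaling. Outside $K$ we use the variable $y=\kappa(x)$. The Jacobian of $\kappa$ lies in $[\frac78,1]$, and
\[
|D\kappa|^2\le C\Big[1+\Big(\frac{\rho}{|y|-\rho}\Big)^{2/3}\Big].
\]
So the part of $B_{2\rho}\setminus B_\rho$ where $\Theta$ is the identity contributes at most $C\rho^3+C\mu(2\rho)$. There remain the two layers and the \emph{tube}, by which we mean the set $\{|y'|<\rho^4,\ 0<z<\ell,\ \varrho>3\rho\}$.

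In these regions put $\xi_*=\xi\circ\Theta_2$ and $\zeta=(z\xi)\circ\Theta_2$. Then $|\Theta|$ is comparable to $\rho+\zeta$, and
\[
|D\Theta|\le C+C\zeta|\nabla\log\xi_*| .
\]
In the layers $\xi_*=\min\{1,\rho^{-4}s\,\mathfrak s\}^\delta$, where $\mathfrak s=|y'|/\varrho$ below the level of $y_1$ and $\mathfrak s=1$ above it. Therefore $|\nabla\log\xi_*|$ is bounded by the sum of two terms. The first is $\delta/|y'|$; it occurs only where $\xi_*<1$, in the tube and in the lower halves of the layers. The second is $\delta s'/s$; it occurs only in the layers.

For the first term, we use $\zeta^2(\rho+\zeta)^{-3}\le C\rho^{-3/2}\xi_*^{1/2}$. On each horizontal section of the tube, and on each lower hemisphere about $y_1$, the function $\xi_*$ is a multiple of $|y'|^\delta$ where it is less than $1$. So the integral of $\xi_*^{1/2}|y'|^{-2}$ over that part of the surface is at most $C/\delta$. In the tube, $|D\kappa|^2\le C[1+(\rho/z)^{2/3}]$, which has bounded integral in $z$. Hence the first term contributes at most $C\delta\rho^{-3/2}=C\rho^{1/2}$. The constant term in the tube contributes at most $C\rho^8\rho^{-3}$.

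In the outer layer, the term $\delta s'/s$ contributes at most $C\rho^{-1}\delta^2\rho^2\int s^{-2}\dd\varrho\le C\rho$. In the inner layer $\zeta\delta s'/s\le CR'/\rho\le C(R/\rho)^{3/2}$.

We still have to estimate this last quantity and the constant term in the layers. The part of the layers where $\mathfrak s^\delta<\frac12$ has measure at most $C4^{-1/\delta}$, and these integrands are at most $C\rho^{-6}$ there. So this part is negligible. Elsewhere, $\rho+\zeta$ is comparable to $R(t)$ in the inner layer and to $1$ in the outer layer. The remaining contribution is thus at most
\[
C\rho^3+C\int_0^1\mu\big(CR(t)\big)\dd t .
\]
This tends to zero by dominated convergence, since $R(t)\le\rho(1-t)^{-2}$.

We turn to the Jacobian. In the tube it equals $\xi$, and $\int|\log\xi|\le C\rho^8$. In the layers,
\[
\det D\Theta=\big((\xi+z\,\partial_3\xi)\circ\Theta_2\big)\,\frac{s^2s'}{\varrho^2},\qquad0\le(\partial_3\xi)\circ\Theta_2\le\frac\delta s .
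\]
Since $s'\ge cs$, we get $c\,\xi_*s^3\le\det D\Theta\le C$. As $\xi_0(t)\ge c\rho t$, the integral of $|\log\det D\Theta|$ over the layers is at most $C\rho^3\delta^{-1}|\log\rho|$. This proves \eqref{eq:model}.

On $G(y_1+\rho B_*)$ the map $u'$ is a translate of $u$, and its energy there is at most $\mu(\rho)$. This gives ii), with $N'=G(y_1+\rho x_*)$. By \eqref{eq:comp}, \eqref{eq:meanG} and \eqref{eq:model}, the mean of the energy of $u'$ in $GV$ tends to zero.

\smallskip
\emph{Step 3: Admissibility.}
Approximate $u$ in $H^1_{\rm loc}$ by smooth, uniformly bounded maps. The estimates above show that $\phi\in H^1$. By \eqref{eq:meanG}, for a.e.\ $G$ the compositions converge in $H^1$ along a subsequence. So $u'\in H^1$ and the chain rule holds. Since $\phi$ is an a.e.\ bijection, $u'$ is one-to-one a.e.\ and has the same geometric image as $u$.

Put $\phi_G=G\circ\phi\circ G^{-1}$ and $M=Gy_1$. Away from the stated poles and from $\phi_G^{-1}(Gy_0)$, the identities \eqref{eq:div} hold by bi-Lipschitz invariance. To remove the latter set, multiply the test function by $\eta_\tau\circ\phi_G$. Here $\eta_\tau$ vanishes near $Gy_0$, equals $1$ outside $B(Gy_0,\tau)$, and $|\nabla\eta_\tau|\le C/\tau$. After a change of variables, the term containing $\nabla\eta_\tau$ is bounded by
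\[
\frac C\tau\int_{B(Gy_0,\tau)}|Du|^2 .
\]
This tends to $0$ with $\tau$ if $Gy_0$ is a Lebesgue point of $|Du|^2$. Thus $u'\in\PP$ for a.e.\ $G$.

\smallskip
\emph{Step 4: The pole $M$.}
We have $u'(M+\rho Gx)=u(\rho G\Gamma(x))$. For small $|x|$, the function $|\Gamma|$ is bounded below and $\partial_r\Gamma$ is bounded. Also, $\log\det D\Gamma(r\,\cdot)$ is bounded in $L^1(\Sf^2)$. By \eqref{eq:meanG}, the first quantity in \eqref{eq:regular} has finite mean.

Moreover, $\Gamma(r\,\cdot)$ converges in $C^1(\Sf^2)$ to the antipodal map as $r\to0$. Therefore
\[
\EE\,\big\|u(\rho G\Gamma(r\,\cdot))-u(-\rho G\,\cdot)\big\|^2_{H^1(\Sf^2)}\to0\qquad\text{as }r\to0 .
\]
This is clear for smooth $u$, and follows in general by density and \eqref{eq:meanG}. By Fatou's lemma, $M$ is regular for a.e.\ $G$. Its profile has area $\Area(u|_{\partial B_{\lambda\rho}})$.

Split the intervals in the definition of $\ar(N)$ into intervals of the form $(\rho,(1+\eta)\rho)$. This shows that there are arbitrarily small $\rho$ for which the mean of that area is at most $\ar(N)+\e/2$. For such $\rho$, the area is at most $\ar(N)+\e$ on a fixed positive proportion of the $G$. By Step 2, if $\rho$ is small then one of these $G$ also satisfies $E(u')\le E(u)+\e$.
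\end{proof}

\begin{proposition}\label{pr:rate}
Every pole $N$ with $\ar(N)<\infty$ has rate $2\ar(N)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{le:detach}, and let $f$ be the profile at $M$. Take $\sigma$ from Lemma \ref{le:Morrey}, and a smooth isotopy $\sigma_t$ equal to $\sigma$ for $t\le\frac12$ and to the identity for $t\ge1$. Compose with the map $M+r\omega\mapsto M+r\sigma_{r/\rho}(\omega)$. Its bi-Lipschitz constant does not depend on $\rho$, so the energy increases by an amount which tends to $0$ with $\rho$. The pole $M$ remains regular, and its profile becomes $f\circ\sigma$. By Lemma \ref{le:move} it now has rate $2\ar(N)+3\e$.

Use Lemma \ref{le:merge} to bring $M$ to $N$. The poles of the resulting map, other than $N$, have the same germs as the poles of $u$. So their charges add up to zero. The charge at $N$ therefore vanishes, and this pole is removable. We have obtained a $C\e$-transport with energy at most $E(u)+2\ar(N)|N-O|+C\e$.
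\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,b)]
We may assume that the right-hand side is finite. By Proposition \ref{pr:rate}, transport in turn each pole with $P_i\ne O_i$ to within distance $\e$ of $O_i$. Then bring it to $O_i$ by Lemma \ref{le:merge}, unless it is already there. For small $\e$, none of these operations changes the germ of a pole which has still to be moved.

At the end all the charges vanish, so the final map $u_\e$ belongs to $\A$. It satisfies
\[
E(u_\e)\le E(u)+2\sum_i\ar(P_i)|P_i-O_i|+C\e .
\]
It also equals $u$ outside the $C\e$-neighbourhood of the segments $[P_i,O_i]$. Hence $u_\e\rightharpoonup u$ in $H^1$ as $\e\to0$. For the last assertion, take all the $O_i$ equal to a pole of largest area.
\end{proof}

\section{Toroidal dipoles and proof of the theorems}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{th:dipole}]
Theorem \ref{th:main}\,a), with $e$ parallel to $P-N$, gives
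\begin{equation}\label{eq:lowdip}
\Er(u)\ge E(u)+2|P-N|\,\Sp(d).
\end{equation}
If $N$ is taut, Theorem \ref{th:main}\,b) with $O_1=O_2=P$ gives the opposite inequality, and likewise if $P$ is taut. This proves a).

Suppose that a component of $\partial A$ has positive genus. Then $H_1(A;\mathbb Q)\ne0$. By Alexander duality there are smooth closed curves in $A$ and in $\R^3\setminus\overline A$ with nonzero linking number. Proposition \ref{pr:handle}, applied to tubular neighbourhoods of these curves, gives $\Sp(\chi_A)>\Per(A)$.

If all the components are spheres, then $\chi_A$ is the sum of their winding numbers, so $\Sp(\chi_A)=\Per(A)$. In both cases we conclude by \eqref{eq:Fdip}.
\end{proof}

It remains to construct dipoles with a prescribed cavity.

\begin{proposition}\label{pr:example}
Let $A$ be an open ball, or an open solid torus of revolution with radii $h<R$. Suppose that $\overline A\subset B_{1/4}$, $A\subset\{y_3<0\}$ and $0\in\partial A$. Assume \eqref{eq:H}. Then there is a dipole $u$, equal to the identity outside $B_3$, with poles $P=0$ and $N=e_3/2$ and charges $\chi_A$ and $-\chi_A$. It is smooth on an open set of full measure. The outer and inner traces of $u^{-1}$ on $\partial A$ are $P$ and $N$. Moreover, $\ar(N)=\Per(A)$ for the ball, and $\ar(N)=\Per(A)+2\pi h^2$ for the torus.
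\end{proposition}

\begin{proof}
We shall put $u=\Theta_A\circ\kappa_A$, where $\kappa_A$ opens the cavity and $\Theta_A$ fills it. The auxiliary bi-Lipschitz maps below are taken piecewise smooth and orientation preserving.

Start from the cavitation \eqref{eq:cav} with $\rho=1$. In the case of the torus, compose it with two further maps. The first is a compactly supported bi-Lipschitz homeomorphism taking the unit ball to the double cone $\{|y_3|<k_0(|y'|)\}$, where $k_0(r)=(3-r)^+$. The second acts on the exterior of the cone. It keeps $y'$ and the sign of $y_3$, and maps $|y_3|\in(k_0,4]$ affinely onto $(k,4]$, where $k(r)=(1-|r-2|)^+$. Up to a flat disc, the cavity is now the ring $\{|y_3|<k(|y'|)\}$.

In both cases, rescale and then carry the cavity to $A$ by a bi-Lipschitz homeomorphism supported in $B_{1/4}$. This gives an a.e.\ bijection $\kappa_A$ of $\R^3$ onto $\R^3\setminus A$, equal to the identity outside $B_{1/4}$. It is locally Lipschitz off the origin, with $|D\kappa_A|\le C(1+1/|x|)$, and its Jacobian is bounded above and below.

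Let $K=\{|y'|\le y_3\le1\}$. Outside $K$ put
\[
\Theta_A(y)=m(y)\,y,\qquad m(y)=\min\Big\{1,\frac{2\dist(y,K)}{|y|}\Big\}.
\]
This map is Lipschitz, vanishes on $\partial K$, and is the identity for $y_3\le0$ and for $|y|\ge3$. Since $K$ is convex and contains $0$, the function $m$ is nondecreasing along rays. So $\Theta_A$ maps $\R^3\setminus K$ bijectively onto $\R^3\setminus\{0\}$, with Jacobian at least $m^3$.

To define $\Theta_A$ in $K$ we use a convex set $Z$ and a smooth map $\beta:\overline Z\to\overline A$ with positive Jacobian, injective on $Z$. For the ball, $Z=A$ and $\beta$ is the identity. For the torus, $Z$ is a circular cylinder of radius $h$, and $\beta$ bends it and glues its bases along a meridian disc not containing $0$. Let $p\in\partial Z$ satisfy $\beta(p)=0$. Let $f_0:\Sf^2\to\partial Z$ be the antipodal map followed by radial projection from the centre of $Z$. Identify $K$ with the closed unit ball by a bi-Lipschitz map which sends $N$ to $0$ and is a similarity near $N$. In these coordinates put
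\[
\Theta_A(r\omega)=\beta\big(p+(1-r^3)(f_0(\omega)-p)\big).
\]
This is an a.e.\ bijection of $K$ onto $A$ which vanishes on $\partial K$. Its Jacobian is comparable to $(1-r^3)^2\,(f_0(\omega)-p)\cdot\nu_Z(f_0(\omega))$, where $\nu_Z$ is the outer normal. So it is positive a.e., and its logarithm is integrable.

The map $u$ is therefore an a.e.\ bijection of $\R^3$. It is locally Lipschitz off $\{P,N\}$, and $|Du|\le C/\dist(x,\{P,N\})$ in $B_3$. Its Jacobian is bounded and has integrable logarithm. By \eqref{eq:H} the energy is finite, so $u\in\PP$. The images of small spheres about $N$ converge to $\beta\circ f_0$, both uniformly and in area. This map has degree $-\chi_A$. It covers $\partial A$ once and, in the case of the torus, the meridian disc twice. The charges, the traces and the value of $\ar(N)$ follow, and $u\in\B$ by Lemma \ref{le:charges}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
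We translate and rescale the maps of Proposition \ref{pr:example} so that they equal the identity outside a ball compactly contained in $\wO$.

\smallskip
b) Let $A$ be a torus with $h\le R/2$. Consider the circle of radius $R$ which lies in a plane through the axis and is centred on the core of $A$. It links the core and lies at constant distance $R$ from it. Hence the open torus $T'$ of radius $h$ about it is disjoint from $\overline A$. We apply Proposition \ref{pr:handle} to $T=A$ and $T'$, with the projections along parallel circles. It gives $\Sp(\chi_A)\ge\Per(A)+2\pi h^2$. So $N$ is taut, and the formula follows from Theorem \ref{th:dipole}\,a) and \eqref{eq:Fdip}.

Suppose that a density $\psi$ exists. When $A$ is a ball we have $\Er(u)=F(u)$. So the mean of $\psi(P,N,\cdot)$ over $\Sf^2$ is $2|P-N|$. Now take congruent tori in all orientations; the poles remain the same. On average, the surface integral equals $2|P-N|\Per(A)$. This contradicts the formula just proved.

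\smallskip
a) Let $u$ be the toroidal dipole. Then $b\circ u$ is a dipole for the datum $b$, with cavity $b(A)$, and its pole $N$ has finite area. So $\Er(b\circ u)<\infty$ by Theorem \ref{th:main}\,b). The set $b(A)$ and the complement of its closure contain linked curves. By Proposition \ref{pr:handle} and \eqref{eq:lowdip}, $\Er(b\circ u)>F(b\circ u)$.

\smallskip
c) Let $u$ be the toroidal dipole, with $\wO$ a ball and $b$ the identity. On an open set of full measure $u$ is a local diffeomorphism. It is injective there, being open and one-to-one a.e. By Vitali's theorem there are finite unions $K_l$ of disjoint closed balls, contained in this set and in $\wO\setminus[P,N]$, such that $|\wO\setminus K_l|\to0$. By the disc theorem \cite{Pal}, there is a diffeomorphism $b_l$ which equals $u$ on $K_l$ and the identity outside $\wO$.

Let $\A_l$ and $\B_l$ be the classes associated with the datum $b_l$ and the smooth domain $\wO\setminus K_l$. Then $\A_l\subset\A$ and $u\in\B_l$. Suppose that $\inf_{\A_l}E\le F(u)$ for every $l$. Almost minimisers in $\A_l$ equal $u$ on $K_l$ and have bounded energy, so they converge weakly to $u$. This gives $\Er(u)\le F(u)$, contrary to b). Hence, for some $l$,
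\[
\min_{\B_l}F\le F(u)<\inf_{\A_l}E .\qedhere
\]
\end{proof}

\end{document}
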